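\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{When Does Creative Ownership Vanish?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liang and Lu call an AI output permissible if no single training work is needed to generate it. They prove that the permissible share of outputs tends to one when creations have uniform light tails. We replace this hypothesis by an integral test. In one form the test is sufficient for every closure operator, without convexity or continuity. In a second form it is necessary and sufficient, for arbitrary distributions, on a class of generators that includes the convex hull and box generators. The boundary lies well inside the heavy-tailed range: lognormal tails pass the test. We also prove Liang and Lu's conjecture on bounded coalitions of rights holders, and answer their question on growing coalitions with an asymptotic formula valid for all coalition sizes. Under uniform light tails, coalitions of $n^{o(1)}$ out of $n$ works have vanishing claims, and this range is optimal.
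\end{abstract}

\section{Introduction}

When an author objects to the output of a generative model, one can ask whether the model needed her work at all. \citet{LL} make this question a standard of infringement: an output is \emph{permissible} if it can still be generated after any one work is withdrawn from training. Their main theorem says that the permissible share of outputs tends to one almost surely as the corpus grows. It assumes that the generator is convex-valued and suitably continuous, that the norm of a new creation has an increasing hazard rate, and that extreme creations are spread over all directions.

That theorem does not locate the boundary between markets in which claims vanish and markets in which they persist. Nor does it cover rights holders who act together, for whom the answer can be very different. For instance, let $n$ works be standard Gaussian vectors with $1000$ features, and let the model generate their convex hull. Our results imply that, as $n\to\infty$, a publisher who owns $99$ of every $100$ successive works has a claim on a vanishing share of outputs. Yet more than $99$ percent of outputs can each be blocked by withdrawing a suitable set of only $n^{0.01}$ works.

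We make three contributions. The first is a sufficient condition that applies to every generator. Let $M(y)$ be the expected number of works needed to generate a volume greater than $y$. Theorem \ref{thm:general} shows that the permissible share tends to one almost surely if
\[
\int_1^\infty \frac{M(y)}{M(qy)}\,\frac{dy}{y}<\infty\qquad\text{for every }q>1 .
\]
No weaker condition on $M$ suffices.

The second is an exact criterion. Let $\tau(y)$ be the least probability mass of creations that must be discarded to bring the generable volume down to $y$. For \emph{regular} generators, Theorem \ref{thm:exact} shows that almost sure convergence holds if and only if
\[
\int_1^\infty \frac{\tau(qy)}{\tau(y)}\,\frac{dy}{y}<\infty\qquad\text{for every }q>1 ,
\]
and that convergence in probability holds if and only if $\tau(qy)/\tau(y)\to0$ for every $q>1$. The distribution need not have a density or be spread over directions. Every generator in Liang and Lu's theorem that commutes with translations is regular. If we keep their directional assumption and their full class of generators, the hazard rate condition can be replaced by a necessary and sufficient test on the norm of a creation (Theorem \ref{thm:radial}).

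The third concerns coalitions. \citet[Section 5]{LL} conjecture that their theorem survives when groups of bounded size can bring claims, and they leave open what happens when groups grow with the corpus. Theorem \ref{thm:radial} proves the conjecture. Theorem \ref{thm:coalition} gives the asymptotic permissible share for all coalition sizes at once, and Proposition \ref{prop:catalog} does the same for catalogs fixed in advance.

Section \ref{sec:model} sets out the model and Section \ref{sec:properties} relates $M$ to $\tau$. Section \ref{sec:longrun} contains the convergence criteria, and Section \ref{sec:coalitions} treats growing groups. Proofs are in the Appendix.

\subsection{Related Literature}

The model and the questions come from \citet{LL}, who also review the legal background. \citet{Achim} compares individual and collective rights in a different model, with statistical learning and endogenous production.

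In one dimension our tests belong to the classical theory of relative stability of sample maxima. Rapid variation characterizes stability in probability \citep{Gnedenko}, and an integral test characterizes almost sure stability \citep{BN,RT}; see \citet{Hall} for other large order statistics. We claim no novelty for the scalar case. Our point is that a single scalar function plays the role of the tail in every dimension and for every regular generator.

In higher dimensions, \citet{Fisher}, \citet{DMR} and \citet{KR} study when a rescaled sample or its convex hull converges to a limit set. Our criteria do not require a limit shape. \citet{Fresen} and \citet{FV} prove laws of large numbers for convex hulls of log-concave samples, with rates that we do not pursue. The strong law of \citet{FV}, combined with inequality \eqref{eq:split} below, already handles log-concave creations and bounded coalitions. It is the closest earlier result we know that dispenses with the directional assumption.

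Several tools are borrowed. Proposition \ref{prop:waiting} is a version of the threshold argument of \citet{BT}. The function $Q$ below is a generalized quantile function in the sense of \citet{EM}. Liang and Lu use two disjoint subcorpora to show that permissible outputs exist, and voting among many disjoint blocks is a standard route to robustness (see, e.g., \citealp{LF}). One step of our necessity proof follows the idea of a lemma of \citet{Jeulin}.

\section{Model}\label{sec:model}

\subsection{Setup}

We use the framework of \citet{LL}. A \emph{corpus} is a Borel subset of $\R^d$. A \emph{generator} is a map $g$ from corpora to corpora that is monotone and satisfies $C\subseteq g(C)=g(g(C))$. It is \emph{convex-valued} if every $g(C)$ is convex. It is \emph{uniform lower semicontinuous} (ULS) if for each $\varepsilon\in(0,1)$ there is $\delta\in(0,1)$ with
\[
(1-\varepsilon)g(C)\subseteq g((1-\delta)C)\qquad\text{whenever }0\in C .
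\]
It is \emph{homogeneous} if $g(sC)=sg(C)$ for all $s>0$, which implies ULS. The leading examples are the convex hull and the smallest axis-parallel box.

Works $X_1,X_2,\dots$ are independent copies of a random vector $X$ with law $\mu$. For a finite set $I\subseteq\N$, write
\[
G_I=g(\{X_i:i\in I\}),\qquad V_I=\Vol(G_I),
\]
and abbreviate these to $G_n,V_n$ when $I=[n]=\{1,\dots,n\}$. The closed ball of radius $\rho$ about the origin is $B_\rho$.

So that volume ratios are well-defined random variables, we consider only generators for which finite corpora generate finite volume and the relation $x\in g(\{x_1,\dots,x_n\})$ is jointly measurable. We also assume throughout that $V_n\to\infty$ almost surely. This is automatic in Liang and Lu's theorem, and it excludes only a trivial case.\footnote{By the Hewitt--Savage law, $\lim V_n$ is almost surely constant. If it is zero, there is no ratio to study. If it is positive and finite, the works in each residue class modulo $k+1$ generate the same limiting volume, so \eqref{eq:split} gives $r_n^k\to1$ almost surely for each $k$.}

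\subsection{Permissible Outputs}

\begin{defn}
For $1\le k<n$, the \emph{$k$-permissible set} and the \emph{$k$-permissible ratio} are
\[
P_n^k=\bigcap_{A\subseteq[n],\ |A|\le k}G_{[n]\setminus A},
\qquad
r_n^k=\frac{\Vol(P_n^k)}{V_n},
\]
with $r_n^k=0$ if $V_n=0$. We write $r_n=r_n^1$.
\end{defn}

When $\mu$ has no atoms, $r_n$ is Liang and Lu's permissible ratio. When it has atoms, identical works are counted separately. The ratio $r_n^k$ lets every group of at most $k$ works bring a claim. It is therefore a lower bound on the ratio under any family of protected groups of that size, even one chosen after the works are seen.

If $I_0,\dots,I_k\subseteq[n]$ are disjoint, every group of at most $k$ works misses one of them. Hence $\bigcap_i G_{I_i}\subseteq P_n^k$, and when $V_n>0$,
\begin{equation}\label{eq:split}
1-r_n^k\le\sum_{i=0}^k\Big(1-\frac{V_{I_i}}{V_n}\Big).
\end{equation}

\subsection{Measuring the Frontier}

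\begin{defn}
The \emph{waiting time}, \emph{generative tail} and \emph{generative quantile} are
\begin{align*}
M(y)&=\E\,\min\{n\ge1:V_n>y\},\\
\tau(y)&=\inf\{\mu(S^c):\Vol g(S)\le y\},\\
Q(t)&=\inf\{\Vol g(S):\mu(S^c)\le t\}.
\end{align*}
Here $S$ ranges over corpora, and $\tau(y)=1$ if no corpus qualifies.
\end{defn}

The waiting time describes how quickly the generable set expands. The other two functions involve no sampling. For the convex hull generator, $\tau(y)$ is the least mass left outside a convex set of volume at most $y$.

\begin{defn}
A positive nondecreasing function $m$ on $[1,\infty)$ is \emph{rapid} if $m(y)/m(qy)\to0$ as $y\to\infty$ for every $q>1$. It is \emph{steep} if
\[
\int_1^\infty\frac{m(y)}{m(qy)}\,\frac{dy}{y}<\infty\qquad\text{for every }q>1 .
\]
\end{defn}

Steep functions are rapid (Lemma \ref{lem:series}), and rapid functions outgrow every power of $y$.

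\section{Properties of the Frontier}\label{sec:properties}

For any generator, the waiting time controls the law of $V_n$ from both sides.

\begin{prop}\label{prop:waiting}
The function $M$ is finite, nondecreasing, right-continuous and unbounded. For all $n\ge1$ and $y>0$:
\begin{enumerate}
\item $\P(V_n>y)\le n/M(y)$ and $\P(V_n\le y)\le M(y)/n$;
\item $\P(V_n>y)\le n\tau(y)$ and $M(y)\tau(y)\ge1$.
\end{enumerate}
\end{prop}

To reverse the last inequality we need some continuity. For a bounded convex set $K$ and $\delta>0$, let
\[
K^\delta=\cl K+\delta(\cl K-\cl K).
\]
This set extends $K$ in each direction by $\delta$ times its width in that direction.

\begin{defn}
A convex-valued generator is \emph{regular} if for every $q>1$ there is $\delta>0$ such that $\Vol g(K^\delta)\le q\Vol g(K)$ for every bounded convex corpus $K$ of positive volume.
\end{defn}

Regularity is a form of ULS that concerns only volumes and gives no special role to the origin.

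\begin{prop}\label{prop:regular}
A convex-valued ULS generator is regular if it commutes with translations, or if all its values are symmetric about the origin. In particular, the convex hull and box generators are regular.
\end{prop}

\begin{prop}\label{prop:compare}
If $g$ is regular and $1/\tau$ is rapid, then $\sup_{y\ge1}M(y)\tau(qy)<\infty$ for every $q>1$.
\end{prop}

The reason is that a regular generator advances by jumps. Whatever the current corpus, the next work multiplies the volume by at least a fixed factor greater than one with probability at least $\tau(qV_n)$. The same fact drives our converse results, because the work that causes a jump is essential for everything it adds.

\section{Permissibility in Large Corpora}\label{sec:longrun}

Our first result uses neither convexity nor continuity.

\begin{thm}\label{thm:general}
Fix any generator, any distribution and any $k\ge1$. If $M$ is steep, then $r_n^k\to1$ almost surely. If $M$ is rapid, then $r_n^k\to1$ in probability.
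\end{thm}

When $M$ is rapid, a fixed fraction of the corpus generates nearly as much as the whole. Most outputs can then be reached from $k+1$ disjoint sets of sources, and no $k$ works can block them all. For regular generators this is the only way in which claims can vanish.

\begin{thm}\label{thm:exact}
Fix a regular generator, any distribution and any $k\ge1$.
\begin{enumerate}
\item $r_n^k\to1$ almost surely if and only if $1/\tau$ is steep. If $1/\tau$ is not steep, there is a constant $\eta>0$ such that $\liminf r_n^k\le1-\eta$ almost surely.
\item $r_n^k\to1$ in probability if and only if $1/\tau$ is rapid.
\end{enumerate}
\end{thm}

There are thus three regimes. If $1/\tau$ is steep, substantial claims eventually cease. If it is rapid but not steep, they are unlikely at any given late date but recur forever. Otherwise their probability does not tend to zero.

Theorem \ref{thm:exact} also shows that the conditions on $M$ in Theorem \ref{thm:general} cannot be weakened. Given any waiting time $M$, take $d=1$, the regular generator $g(C)=\conv(C\cup-C)$, and $X\ge0$ with $\P(2X>y)=1/M(y)$ for $y>0$. This model has waiting time $M=1/\tau$, so each conclusion of Theorem \ref{thm:general} fails in it as soon as its hypothesis does.

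Among regular generators, the convex hull is the hardest case.

\begin{cor}\label{cor:hull}
Suppose the support of $\mu$ is unbounded and not contained in a hyperplane, and let $\tau_{\conv}$ be the generative tail of the convex hull. Then $r_n\to1$ almost surely for every regular generator if and only if $1/\tau_{\conv}$ is steep. This condition holds whenever $\mu$ has a log-concave density.
\end{cor}

We now return to Liang and Lu's full class of generators. Let $\bar F(\rho)=\P(\|X\|\ge\rho)$, and let $\lambda$ be surface measure on the unit sphere. Call $\mu$ \emph{directionally spread} if it has a strictly positive density and there is $c>0$ with
\[
\P\big(X/\|X\|\in\Theta\ \big|\ \|X\|\ge\rho\big)\ge c\,\lambda(\Theta)
\qquad\text{for all }\rho>0\text{ and Borel }\Theta .
\]
Their hypothesis of \emph{uniform light tails} is that $\mu$ is directionally spread and $\|X\|$ has an increasing hazard rate, so that $-\log\bar F$ is convex.

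\begin{thm}\label{thm:radial}
If $\mu$ is directionally spread, the following are equivalent:
\begin{enumerate}
\item $r_n^k\to1$ almost surely for every $k$ and every convex-valued ULS generator;
\item $r_n\to1$ almost surely for the convex hull generator;
\item $1/\bar F$ is steep.
\end{enumerate}
Uniform light tails imply (3). For the convex hull, $r_n\to1$ in probability if and only if $1/\bar F$ is rapid.
\end{thm}

Under uniform light tails, the case $k=1$ of statement (1) is Theorem 1 of \citet{LL}, and the case $k>1$ is their conjecture. Condition (3) allows much heavier tails.

\begin{example}[The boundary]
Let the direction of $X$ be uniform and independent of $\|X\|$. If $\log\|X\|$ is standard normal, then $\bar F(q\rho)/\bar F(\rho)\le\rho^{-\log q}$ for $\rho\ge1$, so claims vanish almost surely. Now suppose that for some $\gamma\ge0$ and all large $\rho$,
\[
\bar F(\rho)=\rho^{-(\log\log\rho)^\gamma}.
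\]
With $s=\log\rho$, we have $\bar F(q\rho)/\bar F(\rho)=\exp\{-(\log q+o(1))(\log s)^\gamma\}$. For the convex hull, therefore, $r_n\to1$ almost surely exactly when $\gamma>1$, and in probability exactly when $\gamma>0$. The case $\gamma=0$ is a Pareto tail.
\end{example}

One might hope that the tests are necessary for each individual convex-valued ULS generator, so that regularity could be dropped from Theorem \ref{thm:exact}. This is false.

\begin{prop}\label{prop:counter}
There are a convex-valued ULS generator on $\R^3$ and a distribution with strictly positive density such that $r_n\to1$ almost surely, although neither $M$ nor $1/\tau$ is rapid.
\end{prop}

In the construction, the generator's capability depends on the number of different styles it has seen. That number grows quickly, but no single style matters.

\section{Extension: Growing Coalitions}\label{sec:coalitions}

We now let group size grow with the corpus. For $s\ge M(1)$, let
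\[
v(s)=\sup\{y\ge1:M(y)\le s\}.
\]
When $M$ is rapid, $v(n)$ is the volume typically generated by $n$ works (Lemma \ref{lem:lln}).

\begin{thm}\label{thm:coalition}
\leavevmode
\begin{enumerate}
\item Fix any generator for which $M$ is steep. Almost surely, for every sequence $1\le k_n=o(n)$,
\[
r_n^{k_n}\ge(1-o(1))\,\frac{v(n/k_n)}{v(n)} .
\]
\item Suppose either that (a) $g$ is regular and $1/\tau$ is steep, or that (b) $g$ is convex-valued and ULS, $\mu$ is directionally spread and $1/\bar F$ is steep. Then almost surely
\[
\max_{1\le k<n}\left|\,r_n^k-\frac{Q(k/n)}{Q(1/n)}\,\right|\longrightarrow0 .
\]
In case (b), $Q(t)\sim\Vol g(B_{R(t)})$ as $t\to0$, where $\bar F(R(t))=t$.
\end{enumerate}
\end{thm}

In part (2) we also have $v(s)\sim Q(1/s)$. Protecting all groups of $k$ works thus costs as much volume as training on only $n/k$ works. Since $r_n^k\le r_n$, Theorems \ref{thm:exact} and \ref{thm:coalition} together give a complete answer for regular generators. For any sequence $1\le k_n<n$,
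\[
r_n^{k_n}\to1\text{ almost surely}
\quad\Longleftrightarrow\quad
1/\tau\text{ is steep and }\frac{Q(k_n/n)}{Q(1/n)}\to1 .
\]

\begin{cor}\label{cor:exponent}
Let $g$ be convex-valued and ULS, let $\mu$ be directionally spread, and suppose $\log k_n/\log n\to\alpha\in[0,1)$. The following hold almost surely.
\begin{enumerate}
\item Under uniform light tails, $r_n^{k_n}\to1$ if $\alpha=0$.
\item Under uniform light tails, $\liminf r_n^{k_n}\ge(1-\alpha)^d$ if $g$ is homogeneous.
\item If $g$ is homogeneous and $-\log\bar F(\rho)\sim c\rho^\beta$ with $c,\beta>0$, then
\[
r_n^{k_n}\to(1-\alpha)^{d/\beta}.
\]
\end{enumerate}
\end{cor}

An exponentially distributed norm has $\beta=1$, so parts (1) and (2) are sharp. The standard Gaussian has $\beta=2$ and gives the limit $(1-\alpha)^{d/2}$.

These coalitions can select their members by content. Catalogs that are fixed in advance behave differently. Let $\mathcal O$ be a nonrandom partition of $\N$ into catalogs, and set
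\[
P_n^{\mathcal O}=\bigcap_{O\in\mathcal O}G_{[n]\setminus O},\qquad
r_n^{\mathcal O}=\frac{\Vol(P_n^{\mathcal O})}{V_n},\qquad
\ell_n=\min_{O\in\mathcal O}|[n]\setminus O| .
\]
Thus $\ell_n$ counts the works outside the largest catalog.

\begin{prop}\label{prop:catalog}
Fix any generator and any distribution.
\begin{enumerate}
\item If $M$ is steep and $\ell_n\to\infty$, then $r_n^{\mathcal O}\sim v(\ell_n)/v(n)$ almost surely.
\item If $\mathcal O$ consists of the odd and the even indices, then $r_n^{\mathcal O}\to1$ in probability if and only if $M$ is rapid.
\end{enumerate}
\end{prop}

Because $v$ is slowly varying, part (1) implies that catalog claims vanish whenever the largest owner's share stays bounded away from one. Part (2) shows that, with two equal owners, the criterion for convergence in probability is exact for every generator.

\section{Conclusion and Open Questions}

For regular generators, counterfactual ownership vanishes exactly when the generative tail passes an integral test, and the generative quantile then determines how large a coalition must be to retain a claim.

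Two questions remain. The first is to find an exact criterion for $r_n\to1$ when a given generator is not regular. No criterion that depends only on $M$ can work: the model of Proposition \ref{prop:counter} and the one-dimensional model described after Theorem \ref{thm:exact} can have the same waiting time and opposite outcomes. The second is to find rates of convergence, particularly when the number of features grows with the corpus.

\appendix
\section*{Appendix}

\section{Preliminary Results}

We use two standard probabilistic facts. The first is L\'evy's conditional Borel--Cantelli lemma: if $(\mathcal F_n)$ is a filtration and $J_n\in\mathcal F_{n+1}$, then almost surely infinitely many $J_n$ occur if and only if $\sum_n\P(J_n\mid\mathcal F_n)=\infty$. The second is Doob's inequality for the reversed martingale of sample means: if $\xi_i\ge0$ are i.i.d.\ and $\theta>0$, then
\begin{equation}\label{eq:maximal}
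\P\big(\xi_1+\dots+\xi_L\ge\theta L\text{ for some }L\ge1\big)\le\E\xi_1/\theta .
\end{equation}
Below, $\mathcal F_n=\sigma(X_1,\dots,X_n)$.

Every bounded set lies in the convex hull of a finite set. Under a convex-valued generator it therefore generates finite volume. For such generators, $\tau(y)\to0$ as $y\to\infty$, and $Q(t)<\infty$ for $t>0$.

If $g$ is ULS, then taking volumes in the definition shows that for every $q>1$ there is $b>1$ with
\begin{equation}\label{eq:uls}
\Vol g(bC)\le q\Vol g(C)\qquad\text{whenever }0\in C .
\end{equation}

\begin{lem}\label{lem:series}
Let $m$ be positive and nondecreasing on $[1,\infty)$.
\begin{enumerate}
\item If $m$ is steep, $q>1$, $y_0\ge1$ and $y_{j+1}\ge qy_j$, then $\sum_j m(y_j)/m(qy_j)<\infty$. In particular, $m$ is rapid.
\item If $\sum_j m(q^j)/m(q^{j+1})<\infty$ for every $q>1$, then $m$ is steep.
\end{enumerate}
\end{lem}

\begin{proof}
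Let $s=\sqrt q$. For (1), the intervals $[y_j,sy_j]$ are disjoint and have equal measure under $dy/y$. On the $j$th of them, $m(y)/m(sy)\ge m(y_j)/m(qy_j)$, so the series converges. Every sequence tending to infinity has a subsequence of this kind, so $m$ is rapid. For (2), note that $m(y)/m(qy)\le m(s^j)/m(s^{j+1})$ on $[s^{j-1},s^j]$.
\end{proof}

\begin{lem}\label{lem:cone}
Let $K$ be bounded and convex with positive volume, and let $a_\delta=1+(\delta/(1+\delta))^d$. If $x\notin K^\delta$, then $\Vol\conv(K\cup\{x\})\ge a_\delta\Vol K$.
\end{lem}

\begin{proof}
By separation there is a unit vector $u$ with $u\cdot x>h+\delta w$, where $h=\sup_{z\in K}u\cdot z$ and $w$ is the width of $K$ in direction $u$. Put $s=\delta/(1+\delta)$. The set $(1-s)x+sK$ lies in $\conv(K\cup\{x\})$ and has volume $s^d\Vol K$. It is disjoint from $K$, since each of its points $z$ satisfies
$u\cdot z>(1-s)(h+\delta w)+s(h-w)=h$.
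\end{proof}

\begin{lem}\label{lem:jump}
Let $g$ be regular and $q>1$. Take $\delta$ from the definition of regularity, and let $a=a_\delta$ and $J_n=\{V_{n+1}\ge aV_n>0\}$. On the event $V_n>0$,
\[
\P(J_n\mid\mathcal F_n)\ge\tau(qV_n).
\]
\end{lem}

\begin{proof}
A convex set of positive finite volume is bounded. Regularity and idempotence thus give $\Vol g(G_n^\delta)\le qV_n$, so the complement of $G_n^\delta$ has mass at least $\tau(qV_n)$. If $X_{n+1}$ falls there, then $J_n$ occurs by Lemma \ref{lem:cone}, because $G_{n+1}\supseteq\conv(G_n\cup\{X_{n+1}\})$.
\end{proof}

\section{Proofs of Results in Section \ref{sec:properties}}

\subsection{Proof of Proposition \ref{prop:waiting}}

Let $N(y)=\min\{n\ge1:V_n>y\}$ and $u_n=\P(N(y)>n)$, so that $u_n=\P(V_n\le y)$ for $n\ge1$. If $V_{in}\le y$, then each of $i$ disjoint blocks of $n$ works generates volume at most $y$. Hence $u_{in}\le u_n^i$, and
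\[
M(y)=\sum_{l\ge0}u_l\le n\sum_{i\ge0}u_n^i=\frac{n}{\P(V_n>y)} .
\]
This is the first inequality in (1), and it shows that $M$ is finite because $V_n\to\infty$. The second is Markov's inequality for $N(y)$. Almost surely $N$ is nondecreasing, right-continuous and unbounded. These properties pass to $M$ by dominated and monotone convergence.

If $\Vol g(S)\le y$ and $X_1,\dots,X_n\in S$, then $V_n\le y$. Hence $u_n\ge(1-\tau(y))^n$. Bernoulli's inequality gives the first claim in (2), and summing over $n$ gives the second. \qed

\subsection{Proof of Proposition \ref{prop:regular}}

Given $q$, take $b$ from \eqref{eq:uls}, and choose $\delta>0$ with $1+(d+1)\delta<b$.

Suppose $g$ commutes with translations. We may place the centroid of $K$ at the origin, which is then an interior point. Minkowski's classical centroid inequality states that $-\cl K\subseteq d\cl K$. Hence $K^\delta\subseteq(1+(d+1)\delta)\cl K\subseteq bK$, and \eqref{eq:uls} applies.

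Suppose instead that $L=g(K)$ is symmetric. The origin is interior to $L$, so $K^\delta\subseteq(1+2\delta)\cl L\subseteq bL$. Hence $\Vol g(K^\delta)\le q\Vol g(L)=q\Vol g(K)$. \qed

\subsection{Proof of Proposition \ref{prop:compare}}

Take $a$ and $J_n$ from Lemma \ref{lem:jump}. For $y\ge a$, let $A_n=\{y/a<V_n\le y\}$. On $A_n\cap J_n$ we have $V_{n+1}>y$, so these events are disjoint. Therefore
\[
1\ge\sum_n\P(A_n\cap J_n)\ge\tau(qy)\sum_n\P(A_n)=\tau(qy)\big(M(y)-M(y/a)\big).
\]
Let $D(y)=M(y)\tau(qy)$. Since $1/\tau$ is rapid, there is $y_0\ge a$ such that for $y\ge y_0$,
\[
D(y)\le1+D(y/a)\frac{\tau(qy)}{\tau(qy/a)}\le1+\tfrac12D(y/a).
\]
On $[1,y_0]$ we have $D\le M(y_0)$. By induction, $D\le\max\{2,M(y_0)\}$ on $[1,\infty)$. \qed

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

The following notation is also used in Appendix \ref{app:coalitions}. For a given $q>1$, let $M_j=M(q^j)$ and $b_j=\lceil M_j\rceil\le2M_j$. Then
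\begin{equation}\label{eq:grid}
M_j\le s<M_{j+1}\quad\Longrightarrow\quad q^j\le v(s)\le q^{j+1}.
\end{equation}
Call an index set $I$ \emph{$j$-typical} if $q^{j-1}<V_I\le q^{j+1}$. If $I$ is nonrandom and $b_j\le|I|\le3b_j$, Proposition \ref{prop:waiting} gives
\begin{equation}\label{eq:typical}
\P(I\text{ is not $j$-typical})\le\varepsilon_j:=\frac{M_{j-1}}{M_j}+6\frac{M_j}{M_{j+1}} .
\end{equation}
When $M$ is steep, $\sum_j\varepsilon_j<\infty$ by Lemma \ref{lem:series}. Whenever we let $q\downarrow1$ in an almost sure statement, we do so along a sequence.

\begin{lem}\label{lem:lln}
If $M$ is rapid, then $v(Ls)/v(s)\to1$ for every $L\ge1$, and $V_n/v(n)\to1$ in probability. If $M$ is steep, then $V_n/v(n)\to1$ almost surely.
\end{lem}

\begin{proof}
Fix $q>1$. We have $v(s)\to\infty$, and $M(v(s)/q)\le s<M(qv(s))$ for large $s$. If $M$ is rapid, it follows that
\[
M(q^2v(s))/s\to\infty\qquad\text{and}\qquad M(q^{-2}v(s))/s\to0 .
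\]
The first limit gives $v(Ls)\le q^2v(s)$ for large $s$. The two limits and Proposition \ref{prop:waiting} give $\P(q^{-2}<V_n/v(n)\le q^2)\to1$.

If $M$ is steep, then by \eqref{eq:typical} and Borel--Cantelli, almost surely $[b_j]$ is $j$-typical for all large $j$. An integer $n$ with $M_j\le n<M_{j+1}$ satisfies $b_j\le n\le b_{j+1}$, so $q^{j-1}<V_n\le q^{j+2}$. By \eqref{eq:grid}, $q^{-2}\le V_n/v(n)\le q^2$. Let $q\downarrow1$.
\end{proof}

To prove the theorem, split $[n]$ into its residue classes $I_0,\dots,I_k$ modulo $k+1$. Apply Lemma \ref{lem:lln} to the full sequence and to each of the $k+1$ subsequences. Since $v(|I_i|)/v(n)\to1$, we get $V_{I_i}/V_n\to1$, almost surely or in probability according to the hypothesis. Now use \eqref{eq:split}. \qed

\section{Proof of Theorem \ref{thm:exact}}

\subsection{Sufficiency}

Suppose $1/\tau$ is rapid. By Propositions \ref{prop:waiting} and \ref{prop:compare}, for each $q>1$ there is a constant $C$ with
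\[
\frac{M(y)}{M(q^2y)}\le M(y)\tau(q^2y)\le C\,\frac{\tau(q^2y)}{\tau(qy)}\qquad(y\ge1).
\]
Hence $M$ is rapid, and it is steep if $1/\tau$ is. Theorem \ref{thm:general} gives both sufficiency claims. For later use, we note that when $1/\tau$ is steep, taking $y=q^{2j}$, using Lemma \ref{lem:series} and renaming $q^2$ as $q$ gives
\begin{equation}\label{eq:star}
\sum_j M(q^j)\,\tau(q^{j+1})<\infty\qquad\text{for every }q>1 .
\end{equation}

Since $r_n^k\le r_n$, it is enough to prove necessity for $k=1$.

\subsection{Necessity for almost sure convergence}

Suppose $1/\tau$ is not steep. By Lemma \ref{lem:series} there is $q>1$ such that, with $t_j=\tau(q^j)$ and $\pi_j=t_{j+1}/t_j\in(0,1]$, we have $\sum_j\pi_j=\infty$. Take $a$ and $J_n$ from Lemma \ref{lem:jump}. On $J_n$ we have $r_{n+1}\le V_n/V_{n+1}\le1/a$. It therefore suffices to show that almost surely infinitely many $J_n$ occur.

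Suppose not. By L\'evy's lemma and Lemma \ref{lem:jump}, the sum $\Sigma=\sum_n\tau(qV_n)$ is finite with positive probability. Choose $L$ so that $E=\{\Sigma\le L\}$ has probability $p>0$. Since $t_j\downarrow0$, telescoping gives
\[
\tau(qV_n)\ge\sum_{j\ge0}(t_{j+1}-t_{j+2})\,\mathbf 1\{V_n\le q^j\}.
\]
By Proposition \ref{prop:waiting}, $\P(E\cap\{V_n\le q^j\})\ge p-nt_j\ge p/2$ whenever $n\le p/(2t_j)$. Hence
\[
L\ge\E[\Sigma\mathbf 1_E]\ge\frac p2\sum_{j\ge0}(t_{j+1}-t_{j+2})\Big\lfloor\frac{p}{2t_j}\Big\rfloor .
\]
It follows that $\sum_j\pi_j(1-\pi_{j+1})=\sum_j(t_{j+1}-t_{j+2})/t_j<\infty$.

Choose $j_0$ so that $\pi_j(1-\pi_{j+1})<1/4$ for $j\ge j_0$. For such $j$, $\pi_j\ge1/2$ implies $\pi_{j+1}>1/2$. So there are only two cases. If $\pi_j\ge1/2$ for all large $j$, then $\sum_j(1-\pi_j)<\infty$ and $\prod_j\pi_j>0$, contradicting $t_j\to0$. If $\pi_j<1/2$ for all $j\ge j_0$, then $\sum_j\pi_j<\infty$, contradicting the choice of $q$.

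\subsection{Necessity for convergence in probability}

Suppose $1/\tau$ is not rapid. There are $q>1$, $\theta>0$ and arbitrarily large $y$ with $\tau(qy)\ge\theta\tau(y)$. Take $\delta$ and $a$ as in Lemma \ref{lem:jump}. For such a $y$, put $t=\tau(y)$ and $n=\lfloor1/(4t)\rfloor$, which tends to infinity with $y$. Choose $S$ with $\mu(S^c)\le2t$ such that $K=g(S)$ has volume at most $y$. For large $y$,
\[
\P(X_1,\dots,X_n\in S\text{ and }V_n>0)\ge1-2nt-\P(V_n=0)\ge\tfrac14 .
\]
In particular $K$ has positive volume, so it is bounded. By regularity $\Vol g(K^\delta)\le qy$, and so the complement of $K^\delta$ has mass at least $\theta t$.

For $i\in[n+1]$, let $E_i$ be the event that $X_i\notin K^\delta$, while the other $n$ works among the first $n+1$ lie in $S$ and generate positive volume. These events are disjoint because $S\subseteq K^\delta$, and each has probability at least $\theta t/4$. On $E_i$, the set $G=G_{[n+1]\setminus\{i\}}$ lies in $K$, so $X_i\notin G^\delta$. Lemma \ref{lem:cone} then gives $V_{n+1}\ge a\Vol G\ge a\Vol(P^1_{n+1})$. Thus
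\[
\P(r_{n+1}\le1/a)\ge(n+1)\theta t/4\ge\theta/16
\]
for arbitrarily large $n$. \qed

\section{Remaining Proofs for Section \ref{sec:longrun}}

\subsection{Proof of Corollary \ref{cor:hull}}

Necessity is Theorem \ref{thm:exact} for the convex hull. For sufficiency, let $g$ be regular, fix $q>1$ and take the corresponding $\delta$. Let $H_n$ be the $1$-permissible set of the convex hull generator. By Theorem \ref{thm:exact}, almost surely $\Vol\conv\{X_1,\dots,X_n\}<a_\delta\Vol H_n$ for large $n$. Lemma \ref{lem:cone} then forces $X_1,\dots,X_n\in H_n^\delta$, so under $g$ we have $V_n\le q\Vol g(H_n)$. Each $G_{[n]\setminus\{i\}}$ is convex, so it contains $H_n$ and hence $g(H_n)$. Therefore $r_n\ge1/q$.

Now let $\mu$ have a log-concave density $f$, and write $\tau=\tau_{\conv}$. We use the standard fact that $f(x)\le Ae^{-c\|x\|}$ for some $A,c>0$. After a translation, $f\ge\kappa>0$ on some ball $B_\rho$. Fix $a>1$, a convex set $K$ and a point $w\notin aK$. By log-concavity, $f\ge f(w)^{1/a}\kappa^{1-1/a}$ on the ball $w/a+(1-1/a)B_\rho$. The center of this ball is outside $K$, so at least half of the ball is too. Hence $f(w)\le C\mu(K^c)^a$, with $C$ independent of $K$ and $w$.

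Choose $\theta\in(0,1)$ with $b=a(1-\theta)>1$. Then
\[
\mu((aK)^c)\le C^{1-\theta}\mu(K^c)^b\int f^\theta ,
\]
and the integral is finite. Optimizing over $K$ gives $\tau(a^dy)/\tau(y)\le C'\tau(y)^{b-1}$. Comparison with balls shows that $\tau$ decays faster than any power, so $1/\tau$ is steep. \qed

\subsection{Proof of Theorem \ref{thm:radial}}

The next lemma adapts the covering by spherical caps in Liang and Lu's proof.

\begin{lem}\label{lem:caps}
Let $\mu$ be directionally spread. For each $a>1$ there is $c_a>0$ such that for all $\rho>0$:
\begin{enumerate}
\item every convex set $K\not\supseteq B_\rho$ satisfies $\mu(K^c)\ge c_a\bar F(a\rho)$;
\item the first $n$ with $B_\rho\subseteq\conv\{X_1,\dots,X_n\}$ has mean at most $1/(c_a\bar F(a\rho))$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\theta\in(0,\pi/4)$ with $a\cos2\theta>1$, and cover the sphere by $m$ caps of angular radius $\theta$. For each cap, form the cell of points with norm at least $a\rho$ and direction in that cap. Each cell has mass at least $c'\bar F(a\rho)$, where $c'>0$ does not depend on $\rho$.

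A convex set that omits a point of $B_\rho$ lies in $\{x:u\cdot x\le\rho\}$ for some unit vector $u$. It therefore misses the cell of any cap containing $u$. This gives (1). It also shows that the convex hull contains $B_\rho$ once every cell has been hit, which takes expected time at most $m/(c'\bar F(a\rho))$. Take $c_a=c'/m$.
\end{proof}

\emph{(3) implies (1).} Let $W(\rho)=\Vol g(B_\rho)$ for $\rho>0$. This function is positive, finite, nondecreasing and unbounded, and it is continuous by \eqref{eq:uls}. Given $q>1$, use \eqref{eq:uls} to choose $a>1$ with $W(a^2\rho)<qW(\rho)$ for all $\rho$. For large $j$, choose $\rho_j$ with $W(\rho_j)=q^{j+1}$. Then $W(a^2\rho_j)<q^{j+2}$, so $\rho_{j+1}>a^2\rho_j$ and $\tau(q^{j+2})\le\bar F(a^2\rho_j)$.

If the convex hull of the first $n$ works contains $B_{\rho_j}$, then $V_n\ge W(\rho_j)>q^j$. Lemma \ref{lem:caps} therefore gives
\[
M(q^j)\,\tau(q^{j+2})\le\frac{\bar F(a^2\rho_j)}{c_a\bar F(a\rho_j)} .
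\]
The right side is summable by Lemma \ref{lem:series}. Keeping even $j$ and renaming $q^2$ as $q$ proves \eqref{eq:star}. Since $1/M\le\tau$, \eqref{eq:star} and Lemma \ref{lem:series} show that $M$ is steep. Theorem \ref{thm:general} gives (1).

\emph{(1) implies (2)} is immediate.

\emph{(2) implies (3).} Let $\omega=\Vol B_1$ and $a>1$. A convex set of volume at most $\omega\rho^d$ cannot contain $B_{a\rho}$. By Lemma \ref{lem:caps},
\[
c_a\bar F(a^2\rho)\le\tau_{\conv}(\omega\rho^d)\le\bar F(\rho).
\]
With $y=\omega\rho^d$, it follows that
\[
\frac{\bar F(a^3\rho)}{\bar F(\rho)}\le\frac{\tau_{\conv}(a^dy)}{c_a\tau_{\conv}(y)},
\qquad
\frac{\tau_{\conv}(a^{3d}y)}{\tau_{\conv}(y)}\le\frac{\bar F(a^3\rho)}{c_a\bar F(a^2\rho)} .
\]
So $1/\tau_{\conv}$ is steep if and only if $1/\bar F$ is, and likewise for rapidity. Theorem \ref{thm:exact} now gives both this implication and the claim about convergence in probability.

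Finally, under uniform light tails $H=-\log\bar F$ is convex, with $H(0)=0<H(1)$. For $\rho\ge1$ we get $H(q\rho)-H(\rho)\ge(q-1)H(\rho)\ge(q-1)H(1)\rho$. Hence $1/\bar F$ is steep. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

For integers $i,j\ge1$, define points and linear functionals on $\R^3$ by
\[
z_j=j^4(1,j,j^2),\qquad \phi_i(x)=i^{-4}\big((1-i^2)x_1+2ix_2-x_3\big).
\]
Then $\phi_i(z_j)=(j/i)^4(1-(i-j)^2)$, which equals $1$ if $i=j$ and is nonpositive otherwise. Also $\Lambda=\sum_i\|\phi_i\|<\infty$, and every $\phi_i$ is nonpositive on the simplex $T=\conv\{0,e_1,-e_2,e_3\}$. Set
\[
\Phi(C)=\sum_i\ \sup_{x\in C\cup\{0\}}\phi_i(x),\qquad
g(C)=\cl\conv\big(C\cup\Phi(C)^{39}\,T\big),
\]
where $\infty\cdot T$ means the cone generated by $T$.

The map $g$ is monotone and $C\subseteq g(C)$. Since $\Phi(g(C))=\Phi(C)$, it is idempotent. Finite corpora generate polytopes that depend continuously on their points. For $s\in(0,1)$ we have $\Phi(sC)=s\Phi(C)$ and $0\in g(sC)$, so $s^{39}g(C)\subseteq g(sC)$. Thus $g$ is a convex-valued ULS generator.

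Let $X_l=z_{Y_l}+Z_l$, where $\P(Y_l=j)=1/(j(j+1))$, the $Z_l$ are standard Gaussian, and all these variables are independent. Then $X_l$ has a strictly positive density. By Borel--Cantelli, almost surely for large $n$:
\begin{itemize}
\item $\zeta_n:=\max_{l\le n}\|Z_l\|=O(\sqrt{\log n})$;
\item $\max_{l\le n}Y_l\le n^2$, since $\P(Y_l>l^2)\le l^{-2}$, and hence $\max_{l\le n}\|X_l\|\le2n^{12}$;
\item every $j\le n^{1/3}$ occurs among $Y_1,\dots,Y_n$, since this fails with probability at most $n^{1/3}\exp(-n^{1/3}/2)$.
\end{itemize}
Let $\Phi_n=\Phi(\{X_1,\dots,X_n\})$. Then $\Phi_n\ge\lfloor n^{1/3}\rfloor-\Lambda\zeta_n$, so $\Phi_n^{39}\ge(1-o(1))n^{13}$. Deleting $X_l$ lowers $\Phi_n$ by at most $\Phi(\{X_l\})\le1+\Lambda\zeta_n$. Therefore
\[
(\Phi_n-1-\Lambda\zeta_n)^{39}\,T\subseteq P_n^1\subseteq G_n\subseteq\Phi_n^{39}\,T+B_{2n^{12}} .
\]
Both outer sets have volume $(1+o(1))\Vol(\Phi_n^{39}T)$, so $r_n\to1$ almost surely.

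On the other hand, $\P(V_n>n)\to1$. Proposition \ref{prop:waiting} gives $1/\tau(n)\le M(n)\le2n$ for large $n$, so neither function is rapid. \qed

\section{Proofs for Section \ref{sec:coalitions}}\label{app:coalitions}

We use the notation of Appendix \ref{app:general}, with $1<q<\sqrt{3/2}$.

\subsection{Proof of Theorem \ref{thm:coalition}}

We bound $\Vol(P_n^k)$ from below and from above, uniformly over all pairs with $n/k$ large. We then compare $v$ with $Q$.

\subsubsection{The lower bound}

Assume that $M$ is steep. For each $j$, cut $\N$ into consecutive blocks $I_0,I_1,\dots$ of length $b_j$. Call $i\ge1$ \emph{good} if both $I_i$ and $I_0\cup I_i$ are $j$-typical. Since $G_{I_0}\cup G_{I_i}\subseteq G_{I_0\cup I_i}$, a good index satisfies
\begin{equation}\label{eq:good}
\Vol(G_{I_0}\setminus G_{I_i})\le q^{j+1}-q^{j-1}.
\end{equation}
Let $E_j$ be the event that $I_0$ is $j$-typical and that, for every $L$, more than half of $1,\dots,L$ are good. Each index fails to be good with probability at most $2\varepsilon_j$, and these failures are i.i.d.\ given the works in $I_0$. Applying \eqref{eq:maximal} conditionally and taking expectations gives $\P(E_j^c)\le5\varepsilon_j$. So almost surely $E_j$ holds for all large $j$.

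Suppose $M_{j+1}\le n/k<M_{j+2}$, where $j$ is so large that $E_j$ holds and $M_{j+1}\ge10M_j$. Then $n\ge5kb_j$, so $I_0,\dots,I_{4k}\subseteq[n]$. Select $2k$ good blocks among $I_1,\dots,I_{4k}$.

Let $x\in G_{I_0}\setminus P_n^k$. There is a set $A$ with $|A|\le k$ and $x\notin G_{[n]\setminus A}$. This set misses at least $k$ selected blocks, and $x\notin G_{I_i}$ for each of them. Integrating this count over $x$ and using \eqref{eq:good},
\[
k\Vol(G_{I_0}\setminus P_n^k)\le2k(q^{j+1}-q^{j-1}).
\]
Since $V_{I_0}>q^{j-1}$ and $v(n/k)\le q^{j+2}$, we obtain
\begin{equation}\label{eq:lower}
\Vol(P_n^k)\ge(3-2q^2)q^{j-1}\ge(3-2q^2)q^{-3}\,v(n/k).
\end{equation}
Almost surely this holds for all pairs with $n/k$ large enough. Letting $q\downarrow1$ and using Lemma \ref{lem:lln} proves part (1).

\subsubsection{The upper bound}

In both cases (a) and (b), we have shown that \eqref{eq:star} holds and that $M$ is steep. Let $t_j=\tau(q^j)$. For large $j$, choose $S_j$ with $\Vol g(S_j)\le q^j$ and $\mu(S_j^c)\le2t_j$. By \eqref{eq:maximal},
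\[
\P\big(\#\{i\le n:X_i\notin S_{j+2}\}\ge n/M_{j+1}\text{ for some }n\big)\le2M_{j+1}t_{j+2}.
\]
By \eqref{eq:star}, almost surely this happens for only finitely many $j$. If $j$ is large and $M_j\le n/k<M_{j+1}$, then fewer than $k$ of the first $n$ works lie outside $S_{j+2}$. Withdrawing them shows that $P_n^k\subseteq g(S_{j+2})$, so
\begin{equation}\label{eq:upper}
\Vol(P_n^k)\le q^{j+2}\le q^2\,v(n/k).
\end{equation}

\subsubsection{Identifying the limit}

Let $M_j\le s<M_{j+1}$ with $j$ large. By \eqref{eq:star}, $t_{j+2}<1/M_{j+1}<1/s$. By Proposition \ref{prop:waiting} and rapidity, $t_{j-1}\ge1/M_{j-1}>1/s$. Hence $q^{j-1}\le Q(1/s)\le q^{j+2}$. Together with \eqref{eq:grid}, this gives $Q(1/s)\sim v(s)$.

Combine this with \eqref{eq:lower}, \eqref{eq:upper} and Lemma \ref{lem:lln}. Almost surely, for every $\eta>0$ there is $s_0>1$ such that
\[
\Big|r_n^k-\frac{Q(k/n)}{Q(1/n)}\Big|\le\eta\,\frac{Q(k/n)}{Q(1/n)}\le\eta
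\qquad\text{whenever }n/k\ge s_0 .
\]
Both $r_n^k$ and $Q(k/n)$ are nonincreasing in $k$. For large $n$ and $k>n/s_0$, comparison with $k=\lfloor n/s_0\rfloor$ therefore bounds both $r_n^k$ and $Q(k/n)/Q(1/n)$ by $(1+\eta)Q(1/(2s_0))/Q(1/n)$. This tends to zero, which proves the uniform convergence.

In case (b), write $R=R(t)$ and $W(\rho)=\Vol g(B_\rho)$. Taking $S=B_R$ gives $Q(t)\le W(R)$. Fix $a>1$. Since $1/\bar F$ is rapid, $c_a\bar F(R/a)>t$ for small $t$. By Lemma \ref{lem:caps}, every $S$ with $\mu(S^c)\le t$ then has $g(S)\supseteq B_{R/a^2}$, so $Q(t)\ge W(R/a^2)$ by idempotence. Letting $a\downarrow1$ and using \eqref{eq:uls} gives $Q(t)\sim W(R(t))$. \qed

\subsection{Proof of Corollary \ref{cor:exponent}}

Under uniform light tails, the inverse of $-\log\bar F$ is concave and vanishes at zero. Hence
\[
1\ge\frac{R(k_n/n)}{R(1/n)}\ge\frac{\log(n/k_n)}{\log n}\to1-\alpha .
\]
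Part (1) follows from Theorem \ref{thm:coalition} and \eqref{eq:uls}. Part (2) follows because $W(\rho)=\rho^dW(1)$ for homogeneous $g$. In part (3), $\bar F(q\rho)/\bar F(\rho)=\exp\{-c(q^\beta-1+o(1))\rho^\beta\}$, so $1/\bar F$ is steep. Also $R(t)\sim(c^{-1}\log(1/t))^{1/\beta}$, and Theorem \ref{thm:coalition} gives the limit. \qed

\subsection{Proof of Proposition \ref{prop:catalog}}

\emph{Part (1).} The sets $P_n^{\mathcal O}$ increase with $n$, and $\ell_n$ rises from zero in steps of zero or one. Let $n_j$ be the first $n$ with $\ell_n=3b_j$.

List the catalogs in decreasing order of their size in $[n_j]$, and take them until they hold at least $b_j$ works. If only one is taken, $3b_j$ works remain. Otherwise every catalog has fewer than $b_j$ works, so fewer than $2b_j$ are taken and at least $b_j$ remain. In either case there are sets $I,I'\subseteq[n_j]$ of size $b_j$ such that no catalog meets both. Let $I''$ be the complement in $[n_j]$ of a largest catalog, so that $|I''|=3b_j$. Then
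\[
G_I\cap G_{I'}\subseteq P_{n_j}^{\mathcal O}\subseteq G_{I''}.
\]
By \eqref{eq:typical}, almost surely $I$, $I'$, $I\cup I'$ and $I''$ are $j$-typical for all large $j$. Since $\Vol(G_I\cap G_{I'})\ge V_I+V_{I'}-V_{I\cup I'}$, it follows that for $n_j\le n<n_{j+1}$,
\[
(2-q^2)q^{j-1}\le\Vol(P_n^{\mathcal O})\le q^{j+2}.
\]
For these $n$ and large $j$ we have $M_j\le\ell_n<3b_{j+1}<M_{j+2}$, so $q^j\le v(\ell_n)\le q^{j+2}$. Let $q\downarrow1$ and apply Lemma \ref{lem:lln}.

\emph{Part (2).} If $M$ is rapid, the proof of Theorem \ref{thm:general} for $k=1$ applies, since it bounds the intersection of the sets generated by the odd and the even works.

Conversely, suppose $r_n^{\mathcal O}\to1$ in probability. The ratio $r_{2n}^{\mathcal O}$ is at most $V_{\{1,3,\dots,2n-1\}}/V_{2n}$, which has the law of $V_n/V_{2n}$. Hence $V_n/V_{2^sn}\to1$ in probability for each fixed integer $s\ge1$.

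If $M$ is not rapid, there are $q>1$, $L\ge1$ and arbitrarily large $y$ with $M(qy)\le LM(y)$. Take $2^s\ge32L$ and $n=\lfloor M(y)/4\rfloor\ge M(y)/8$. Proposition \ref{prop:waiting} gives $\P(V_n>y)\le1/4$ and $\P(V_{2^sn}\le qy)\le1/4$. So $V_n/V_{2^sn}<1/q$ with probability at least $1/2$ for arbitrarily large $n$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem[Achim(2026)]{Achim}
Achim, P. (2026). Learning to compete: Intellectual property and generative AI. arXiv:2612.15389.

\bibitem[Barndorff-Nielsen(1963)]{BN}
Barndorff-Nielsen, O. (1963). On the limit behaviour of extreme order statistics. \emph{Annals of Mathematical Statistics} 34, 992--1002.

\bibitem[Bollob\'as and Thomason(1987)]{BT}
Bollob\'as, B. and A. Thomason (1987). Threshold functions. \emph{Combinatorica} 7, 35--38.

\bibitem[Davis et al.(1988)]{DMR}
Davis, R. A., E. Mulrow and S. I. Resnick (1988). Almost sure limit sets of random samples in $\R^d$. \emph{Advances in Applied Probability} 20, 573--599.

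\bibitem[Einmahl and Mason(1992)]{EM}
Einmahl, J. H. J. and D. M. Mason (1992). Generalized quantile processes. \emph{Annals of Statistics} 20, 1062--1078.

\bibitem[Fisher(1969)]{Fisher}
Fisher, L. (1969). Limiting sets and convex hulls of samples from product measures. \emph{Annals of Mathematical Statistics} 40, 1824--1832.

\bibitem[Fresen(2013)]{Fresen}
Fresen, D. (2013). A multivariate Gnedenko law of large numbers. \emph{Annals of Probability} 41, 3051--3080.

\bibitem[Fresen and Vitale(2014)]{FV}
Fresen, D. J. and R. A. Vitale (2014). Concentration of random polytopes around the expected convex hull. \emph{Electronic Communications in Probability} 19, no.\ 59.

\bibitem[Gnedenko(1943)]{Gnedenko}
Gnedenko, B. (1943). Sur la distribution limite du terme maximum d'une s\'erie al\'eatoire. \emph{Annals of Mathematics} 44, 423--453.

\bibitem[Hall(1979)]{Hall}
Hall, P. (1979). On the relative stability of large order statistics. \emph{Mathematical Proceedings of the Cambridge Philosophical Society} 86, 467--475.

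\bibitem[Jeulin(1982)]{Jeulin}
Jeulin, T. (1982). Sur la convergence absolue de certaines int\'egrales. In \emph{S\'eminaire de Probabilit\'es XVI}, Lecture Notes in Mathematics 920. Springer.

\bibitem[Kinoshita and Resnick(1991)]{KR}
Kinoshita, K. and S. I. Resnick (1991). Convergence of scaled random samples in $\R^d$. \emph{Annals of Probability} 19, 1640--1663.

\bibitem[Levine and Feizi(2021)]{LF}
Levine, A. and S. Feizi (2021). Deep partition aggregation: Provable defenses against general poisoning attacks. \emph{International Conference on Learning Representations}.

\bibitem[Liang and Lu(2026)]{LL}
Liang, A. and J. Lu (2026). Creative ownership in the age of AI. arXiv:2602.12270.

\bibitem[Resnick and Tomkins(1973)]{RT}
Resnick, S. I. and R. J. Tomkins (1973). Almost sure stability of maxima. \emph{Journal of Applied Probability} 10, 387--401.

\end{thebibliography}

\end{document}
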